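# A short proof that nearly spherical inclusions have coatings with vanishing polarization tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Li and Sakaguchi proved that every small $W^{2,\infty}$ perturbation of a ball in $\mathbb R^3$ can be coated so that the polarization tensor vanishes. The outer boundary is a sphere perturbed by spherical harmonics of degrees zero and two. We give a short, self-contained proof that uses no boundary integral equations and no explicit integrals of spherical harmonics. The same proof covers Lipschitz perturbations and shows that the coating depends analytically on the core.

## 1. Introduction

### The theorem

Write $x=r\omega\in\mathbb R^3$, with $r=|x|$ and $\omega\in S^2$. Fix conductivities $\sigma_c,\sigma_s,\sigma_m>0$ and radii $0<r_i<r_e$, and put $\rho=r_i/r_e$. For small functions $h,b$ on $S^2$, let

$$
D_h=\{r\omega: 0\le r<r_i+h(\omega)\},\qquad 
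\Omega_b=\{r\omega: 0\le r<r_e+b(\omega)\}.
$$

Let $\sigma_{h,b}$ equal $\sigma_c$ in the core $D_h$, $\sigma_s$ in the shell $\Omega_b\setminus D_h$, and $\sigma_m$ outside $\Omega_b$. For $a\in\mathbb R^3$, the weak solution $u\in H^1_{\rm loc}(\mathbb R^3)$ of

$$
\operatorname{div}(\sigma_{h,b}\nabla u)=0,\qquad u(x)-a\cdot x=O(|x|^{-2})\quad(|x|\to\infty) \tag{1}
$$

has an expansion

$$
u(x)=a\cdot x-\frac{x\cdot Ma}{4\pi|x|^3}+O(|x|^{-3}). \tag{2}
$$

The matrix $M=M(h,b)$ is the *polarization tensor*. Its sign is a convention and does not affect the equation $M=0$.

Throughout we assume the neutrality condition

$$
(2\sigma_s+\sigma_c)(\sigma_m-\sigma_s)+\rho^3(\sigma_s-\sigma_c)(2\sigma_s+\sigma_m)=0. \tag{3}
$$

As in [KLS1], we also assume $\sigma_s\ne\sigma_m$, which by (3) is equivalent to $\sigma_s\neq\sigma_c$. Otherwise the medium is homogeneous and $M\equiv0$.

Let $\mathrm{Sym}$ be the space of real symmetric $3\times3$ matrices, and let

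$$
W_6=\{\omega\mapsto\omega\cdot S\omega : S\in \mathrm{Sym}\}.
$$

This is the six-dimensional span of the spherical harmonics of degrees zero and two. We write $\|h\|_{n,\infty}=\sum_{j=0}^n\|\nabla_T^jh\|_\infty$, where $\nabla_T$ is the tangential gradient.

**Theorem A** (Kang–Li–Sakaguchi [KLS1, Theorem 1.1]). *There is $\varepsilon>0$ such that for each $h\in W^{2,\infty}(S^2)$ with $\|h\|_{2,\infty}<\varepsilon$ there is $b(h)\in W_6$ with $M(h,b(h))=0$. The map $h\mapsto b(h)$ is continuous.*

We prove the following statement. It contains Theorem A, because $\|\cdot\|_{1,\infty}\le\|\cdot\|_{2,\infty}$.

**Theorem 1.** *There are $\varepsilon>0$ and a neighbourhood $V$ of $0$ in $W_6$ such that for each $h\in W^{1,\infty}(S^2)$ with $\|h\|_{1,\infty}<\varepsilon$ there is exactly one $b(h)\in V$ with $M(h,b(h))=0$. The map $h\mapsto b(h)$ is real-analytic, and $b(0)=0$.*

### Previous work

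Hashin and Shtrikman [HS] found that concentric balls satisfying (3) do not disturb a uniform field. Kang, Li and Sakaguchi proved the planar analogue of Theorem A in [KLS2], and then Theorem A in [KLS1]. See also the survey [JKLS]. Recently Deng, Liu and Tao [DLT] cancelled higher-order polarization tensors for noncircular multilayers. Their results are planar and treat the coating conductivities as unknowns, so they do not give Theorem A.

To my knowledge, the proof in [KLS1] is the only previous proof of Theorem A. It represents $u$ by two layer potentials. It proves continuity and differentiability of the resulting system of integral operators by kernel estimates and the maximal function. It then computes a $6\times6$ Jacobian entry by entry with the Funk–Hecke formula, and applies the implicit function theorem.

### What is new

We keep the space $W_6$ and the final use of the implicit function theorem from [KLS1], and replace everything else.

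* After a change of variables, the shape enters only through a bounded coefficient. Analytic dependence on the shape then follows from a Neumann series.
* The derivative $\partial_bM(0,0)$ is a nonzero multiple of
$$
b\longmapsto\int_{S^2}b(\omega)\Big(I+\Big(\frac{\sigma_m}{\sigma_s}-1\Big)\omega\omega^{T}\Big)\,d\omega .
$$
This takes one integration by parts, because the unperturbed field is constant outside the coated ball.
* Taking a trace shows that this map is invertible on $W_6$. No basis or determinant is needed.

Section 2 is the whole proof. Section 3 gives three by-products that the proof does not need: the companion theorem of [KLS1], the coating to first order, and coatings of cores that are merely measurable.

The individual tools are classical. Transport to a fixed domain is standard in shape calculus [HP, Chapter 5]. The invariance of exterior data under such a transport is familiar from cloaking [KSVW]. Identity (6) below is the usual comparison identity for two conductivities; see [ADKL, DLT] for its use with polarization tensors. The divergence identity in Step 3 is Rellich's. Shape derivatives of polarization tensors appear in [AKLZ] and, for planar coated inclusions, in [FKL].

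We use no result from those papers. Apart from elementary facts about Sobolev spaces and harmonic functions, Section 2 needs only the Lax–Milgram lemma and the following textbook theorem.

**Implicit function theorem** [D, §15]. *Let $F(h,b)$ be a real-analytic map between Banach spaces, defined near $(0,0)$. Suppose that $F(0,0)=0$ and that $\partial_bF(0,0)$ is an isomorphism. Then, near $(0,0)$, the zero set of $F$ is the graph of a real-analytic map $h\mapsto b(h)$.*

A reader who wants only Theorem A may replace "analytic" by "$C^1$" throughout.

## 2. Proof of Theorem 1

Dividing the equation by $\sigma_m$, we may assume $\sigma_m=1$. Put $\sigma=\sigma_{0,0}$ and $B=\{|x|<2r_e\}$. Integrals without a stated domain are over $\mathbb R^3$.

### Step 1. The tensor as a function of the coefficient

Call a field $A\in L^\infty(\mathbb R^3;\mathrm{Sym})$ *admissible* if it is uniformly positive definite and equals $I$ outside $B$. Such fields form an open subset of $I+L^\infty(B;\mathrm{Sym})$. Let

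$$H=\{w\in L^6(\mathbb R^3):\nabla w\in L^2\},$$

which is the completion of $C_c^\infty(\mathbb R^3)$ in the norm $\|\nabla w\|_2$.

For $w\in H$, the function $u=a\cdot x+w$ satisfies $\operatorname{div}(A\nabla u)=0$ if and only if

$$
\int A\nabla w\cdot\nabla\varphi=-\int (A-I)a\cdot\nabla\varphi\qquad\text{for all }\varphi\in H. \tag{4}
$$

Write this as $T_Aw=f_A$. The operator $T_A:H\to H^*$ is invertible by the Lax–Milgram lemma. Both $T_A$ and $f_A$ are continuous affine functions of $A$. By the Neumann series, $w=T_A^{-1}f_A$ is therefore analytic in $A$.

The field $p=(A-I)\nabla u$ is supported in $\overline B$, and (4) says that $-\Delta w=\operatorname{div}p$. Hence $w$ is the Newtonian potential of $\operatorname{div}p$: the difference is an entire harmonic function that is $L^6$ near infinity, so it vanishes. For large $|x|$ this gives

$$
w(x)=-\int\frac{(x-y)\cdot p(y)}{4\pi|x-y|^3}\,dy=-\frac{x}{4\pi|x|^3}\cdot\int p+O(|x|^{-3}).
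$$

So $u$ solves (1) with coefficient $A$, and (2) holds with the matrix $M[A]$ defined by

$$
M[A]\,a=\int (A-I)\nabla u. \tag{5}
$$

There is no other solution of (1). Indeed, for any solution, $u-a\cdot x$ is harmonic outside $\overline B$, so its gradient is $O(|x|^{-3})$ and it lies in $H$.

By (5), $M[A]$ is analytic in $A$. To find its derivative, let $\tilde u=\tilde a\cdot x+\tilde w$ be the solution for a second pair $\tilde A,\tilde a$. Testing $-\Delta w=\operatorname{div}p$ with $\tilde w$ gives

$$
\int(A-I)\nabla u\cdot\nabla\tilde u=\tilde a\cdot M[A]a-\int\nabla w\cdot\nabla\tilde w .
$$

Exchange the two solutions and subtract:

$$
\tilde a\cdot M[A]a-a\cdot M[\tilde A]\tilde a=\int(A-\tilde A)\nabla u\cdot\nabla\tilde u. \tag{6}
$$

Taking $\tilde A=A$ shows that $M[A]\in\mathrm{Sym}$. Taking $\tilde a=a$ and $\tilde A=A+tQ$, dividing by $t$ and letting $t\to0$, we get

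$$
\frac{d}{dt}\Big|_{t=0}a\cdot M[A+tQ]\,a=\int Q\nabla u\cdot\nabla u. \tag{7}
$$

### Step 2. Moving the shape into the coefficient

Choose $\chi_i,\chi_e\in C_c^\infty(0,2r_e)$ with disjoint supports and $\chi_i(r_i)=\chi_e(r_e)=1$. For $h,b\in W^{1,\infty}(S^2)$, set

$$
X(r\omega)=\big(\chi_i(r)h(\omega)+\chi_e(r)b(\omega)\big)\,\omega,\qquad \Phi(x)=x+X(x).
$$

The Jacobian matrix $J$ of $X$ is a bounded linear function of $(h,b)$ with values in $L^\infty$.

For small $(h,b)$, the Lipschitz constant of $X$ is less than $1$. Then $\Phi$ is a bi-Lipschitz bijection of $\mathbb R^3$, and it maps each ray from the origin increasingly onto itself. Thus $\Phi(D_0)=D_h$ and $\Phi(\Omega_0)=\Omega_b$, so $\sigma_{h,b}\circ\Phi=\sigma$.

For $u\in H^1_{\rm loc}$ and compactly supported $\varphi\in H^1$, a change of variables gives

$$
\int\sigma_{h,b}\nabla u\cdot\nabla\varphi=\int A_{h,b}\nabla(u\circ\Phi)\cdot\nabla(\varphi\circ\Phi),
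$$

where

$$
\begin{aligned}
A_{h,b}&=\sigma\det(I+J)\,(I+J)^{-1}(I+J)^{-T}\\
&=\sigma I+\sigma\big((\operatorname{div}X)I-J-J^T\big)+O(\|J\|_\infty^2).
\end{aligned}\tag{8}
$$

The field $A_{h,b}$ is admissible. It is an analytic $L^\infty$-valued function of $(h,b)$, since the determinant is a polynomial and $(I+J)^{-1}=\sum_{n\ge0}(-J)^n$.

If $u$ solves (1), then $u\circ\Phi$ solves (1) with coefficient $A_{h,b}$. The two functions agree outside $B$, so they have the same expansion (2). Therefore

$$
M(h,b)=M[A_{h,b}].
$$

By Step 1, $M(h,b)$ is an analytic $\mathrm{Sym}$-valued function near $(0,0)$ in $W^{1,\infty}(S^2)^2$.

### Step 3. The derivative at the coated ball

We first recall the Hashin–Shtrikman solution. Put $k_i=\sigma_c/\sigma_s$, $k_e=1/\sigma_s$ and $c=(2+k_e)/(2+k_i)$. By the choice of $c$ and by (3), we can define $\alpha,\beta$ by

$$
3\alpha=2+k_e=c\,(2+k_i),\qquad 3\beta=r_e^3(1-k_e)=c\,r_i^3(1-k_i). \tag{9}
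$$

Let

$$
U=\begin{cases}c\,a\cdot x,& r<r_i,\\ (\alpha+\beta r^{-3})\,a\cdot x,& r_i<r<r_e,\\ a\cdot x,& r>r_e.\end{cases}
$$

This function is harmonic in each region, and (9) says that $U$ and $\sigma\partial_rU$ are continuous across both spheres. So $U$ solves (1) for $h=b=0$, and $M(0,0)=0$.

Let $\Lambda=\partial_bM(0,0)$, and take $h=0$ in the definition of $X$. By (7) and (8),

$$
a\cdot(\Lambda b)\,a=\int\sigma\big(|\nabla U|^2\operatorname{div}X-2\,J\nabla U\cdot\nabla U\big). \tag{10}
$$

Wherever $U$ is harmonic, the product rule gives

$$
|\nabla U|^2\operatorname{div}X-2\,J\nabla U\cdot\nabla U=\operatorname{div}\big(|\nabla U|^2X-2(X\cdot\nabla U)\nabla U\big).
$$

Apply the divergence theorem in each of the three regions. The field $X$ has compact support, vanishes on $r=r_i$, and equals $b\,\omega$ on $r=r_e$. Hence

$$
a\cdot(\Lambda b)\,a=r_e^2\int_{S^2}b\,\Big[\sigma|\nabla_TU|^2-\sigma(\partial_rU)^2\Big]\,d\omega, \tag{11}
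$$

where $\nabla_TU$ is the tangential part of $\nabla U$, and the bracket is the inner minus the outer limit at $r_e\omega$.

Outside the sphere $r=r_e$ we have $\nabla U=a$. By continuity of the potential and of the flux, on *both* sides of this sphere

$$|\nabla_TU|^2=|a|^2-(a\cdot\omega)^2,\qquad \sigma\,\partial_rU=a\cdot\omega .$$

The bracket therefore equals

$$
(\sigma_s-1)\big(|a|^2-(a\cdot\omega)^2\big)-\Big(\frac1{\sigma_s}-1\Big)(a\cdot\omega)^2=(\sigma_s-1)\big(|a|^2+(k_e-1)(a\cdot\omega)^2\big).
$$

A symmetric matrix is determined by its quadratic form, so

$$
\Lambda=(\sigma_s-1)\,r_e^2\,L_{k_e},\qquad\text{where}\quad L_kb:=\int_{S^2}b(\omega)\big(I+(k-1)\,\omega\omega^T\big)\,d\omega. \tag{12}
$$

### Step 4. The derivative is invertible

We claim that $L_k:W_6\to\mathrm{Sym}$ is bijective whenever $k>0$ and $k\ne1$.

Suppose that $b=\omega\cdot S\omega$ and $L_kb=0$. Taking the trace gives $(2+k)\int_{S^2}b=0$, so $\int_{S^2}b=0$. Since $k\neq1$, it follows that $\int_{S^2}b\,\omega\omega^T=0$. Then

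$$
\int_{S^2}b^2=\operatorname{tr}\Big(S\int_{S^2}b\,\omega\omega^T\Big)=0,
$$

so $b=0$. Both spaces have dimension six, which proves the claim.

Since $\sigma_s\neq1$, formula (12) shows that $\Lambda:W_6\to\mathrm{Sym}$ is an isomorphism. The implicit function theorem, applied to $M$ near $(0,0)\in W^{1,\infty}(S^2)\times W_6$, proves Theorem 1, and with it Theorem A. $\qquad\blacksquare$

## 3. By-products

We keep the notation of Section 2 and the normalization $\sigma_m=1$.

### Prescribing the outer boundary

The next statement contains [KLS1, Theorem 1.2].

**Corollary 2.** *For every sufficiently small $b\in W^{1,\infty}(S^2)$ there is a locally unique $h(b)\in W_6$, analytic in $b$, such that $M(h(b),b)=0$.*

*Proof.* Repeat Step 3 with $b=0$ and $h$ Lipschitz. The divergence theorem still applies, since the vector field is Lipschitz in each region. We obtain (11) with $r_i,h$ in place of $r_e,b$.

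In the core $\nabla U=ca$. So on both sides of $r=r_i$ we have $|\nabla_TU|^2=c^2(|a|^2-(a\cdot\omega)^2)$ and $\sigma\partial_rU=\sigma_c\,c\,a\cdot\omega$. The bracket is now $(\sigma_c-\sigma_s)c^2\big(|a|^2+(k_i-1)(a\cdot\omega)^2\big)$, and hence

$$
\partial_hM(0,0)=(\sigma_c-\sigma_s)\,c^2r_i^2\,L_{k_i}. \tag{13}
$$

By Step 4 this is an isomorphism from $W_6$ onto $\mathrm{Sym}$. Apply the implicit function theorem. $\blacksquare$

### The coating to first order

Let $\Pi_n$ be the orthogonal projection onto the spherical harmonics of degree $n$.

**Corollary 3.** *The coating of Theorem 1 satisfies*

$$
b(h)=\rho^{-1}\,\Pi_0h+\rho^{-4}\,\Pi_2h+O(\|h\|_{1,\infty}^2).
$$

*Proof.* Let $g=b'(0)h\in W_6$. Differentiate $M(h,b(h))=0$ at $h=0$. By (9), (12) and (13), the result is $L_{k_e}g=c\rho^{-1}L_{k_i}h$. The entries of $\omega\omega^T$ lie in $W_6$, so

$$
L_kf=\frac{4\pi}{3}(2+k)(\Pi_0f)\,I+(k-1)\int_{S^2}(\Pi_2f)\,\omega\omega^T\,d\omega.
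$$

By (9), $2+k_e=c(2+k_i)$ and $k_e-1=c\rho^3(k_i-1)$. Thus $g=\rho^{-1}\Pi_0h+\rho^{-4}\Pi_2h$ solves the equation. By Step 4 it is the only solution in $W_6$. $\blacksquare$

### Measurable cores

For existence alone, the core need not be regular, star-shaped or connected.

**Proposition 4.** *Fix $R\in(r_i,r_e)$. There are $\delta,K>0$ with the following property. If $D\subset\{|x|<R\}$ is measurable and $\eta:=|D\,\triangle\, D_0|<\delta$, then there is $b\in W_6$ with $\|b\|_{1,\infty}\le K\eta$ for which the polarization tensor $M(D,\Omega_b)$ vanishes.*

*Proof.* Write $\|b\|=\|b\|_{1,\infty}$ and take $|a|=1$. The constants below are independent of $D$, $a$ and small $b$.

Use Step 2 with $h=0$ and with $\chi_e$ supported in $(R,2r_e)$. Then $\Phi$ fixes $D$ pointwise, and $M(D,\Omega_b)=M[A]$ with

$$
A=A_{0,b}+(\sigma_c-\sigma_s)(1_D-1_{D_0})I .
$$

This field is admissible, with uniform ellipticity bounds, and it depends continuously on $b$.

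Let $u$ be the solution for $A$, and put $Q=A-\sigma I$ and $z=u-U\in H$. Subtract the equations (4) for $u$ and $U$, and test with $z$. This gives $\int A\nabla z\cdot\nabla z=-\int Q\nabla U\cdot\nabla z$. Since $\nabla U$ is bounded,

$$
\|\nabla z\|_2\le C_1\|Q\nabla U\|_2\le C_2(\|b\|+\eta^{1/2}).
$$

By (6), (8) and (10),

$$
a\cdot M(D,\Omega_b)a=\int Q\nabla U\cdot\nabla U+\int Q\nabla U\cdot\nabla z=a\cdot(\Lambda b)a+O(\|b\|^2+\eta).
$$

So the continuous map $G(b)=b-\Lambda^{-1}M(D,\Omega_b)$, defined near $0$ in $W_6$, satisfies $\|G(b)\|\le C(\|b\|^2+\eta)$. For small $\eta$ it maps the closed ball of radius $2C\eta$ into itself. By Brouwer's theorem it has a fixed point $b$ in that ball, and then $M(D,\Omega_b)=0$. $\blacksquare$

### Comparison with the Jacobian in [KLS1]

For constant $b$, formula (12) agrees with the derivative computed in Section 4 of the arXiv version of [KLS1]. For harmonics of degree two it gives the factor $4/15$ where that version has $28/45$.

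The difference comes from one sign in Section 3 of that version. There, the formula for the integral of $(x-y)_i(x-y)_k(x-y)_l/|x-y|^3$ is applied with $y-x$ in place of $x-y$. With this sign corrected, the two computations agree. The correction does not affect the conclusion of [KLS1].

## References

[ADKL] H. Ammari, Y. Deng, H. Kang and H. Lee, *Reconstruction of inhomogeneous conductivities via the concept of generalized polarization tensors*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 877–897.

[AKLZ] H. Ammari, H. Kang, M. Lim and H. Zribi, *The generalized polarization tensors for resolved imaging. Part I: Shape reconstruction of a conductivity inclusion*, Math. Comp. 81 (2012), 367–386.

[D] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[DLT] Y. Deng, H. Liu and L. Tao, *Exact high-order GPT cancellation in noncircular multilayers*, arXiv:2609.08924 (2026).

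[FKL] T. Feng, H. Kang and H. Lee, *Construction of GPT-vanishing structures using shape derivative*, J. Comput. Math. 35 (2017), 569–585.

[HP] A. Henrot and M. Pierre, *Shape Variation and Optimization*, EMS Tracts in Mathematics 28, European Mathematical Society, 2018.

[HS] Z. Hashin and S. Shtrikman, *A variational approach to the theory of the effective magnetic permeability of multiphase materials*, J. Appl. Phys. 33 (1962), 3125–3131.

[JKLS] Y.-G. Ji, H. Kang, X. Li and S. Sakaguchi, *Neutral inclusions, weakly neutral inclusions, and an over-determined problem for confocal ellipsoids*, arXiv:2001.04610 (2020).

[KLS1] H. Kang, X. Li and S. Sakaguchi, *Polarization tensor vanishing structure of general shape: Existence for small perturbations of balls*, Asymptotic Analysis (2021); arXiv:1911.07250.

[KLS2] H. Kang, X. Li and S. Sakaguchi, *Existence of coated inclusions of general shape weakly neutral to multiple fields in two dimensions*, arXiv:1808.01096 (2018).

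[KSVW] R. V. Kohn, H. Shen, M. S. Vogelius and M. I. Weinstein, *Cloaking via change of variables in electric impedance tomography*, Inverse Problems 24 (2008), 015016.
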